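\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}_3}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\dev}{dev}

\title{Almost $6$-regular $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected graph is $3$-flow-critical if it has no nowhere-zero $3$-flow, but acquires one whenever an edge is contracted.
Li et al.\ (2022) conjectured that such a graph with $n$ vertices, $n_3$ of them of degree three, has fewer than $\tfrac{5}{2}n+n_3$ edges.
This would imply Tutte's $3$-flow conjecture.  We disprove the conjecture of Li et al.\ by constructing, for every $\varepsilon>0$,
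$3$-flow-critical graphs with at least $(3-\varepsilon)n$ edges in which all but $\varepsilon n$ vertices have degree exactly six.
Consequently, the coefficient in the known upper bound $3n$ on the number of edges cannot be lowered by adding any multiple of the number of vertices of degree at most five.
\end{abstract}

A \emph{$\ZZ$-flow} in a graph $G$ (possibly with parallel edges) is an assignment $\phi:E(G)\to\ZZ$ such that, with respect to a fixed orientation of $G$, the amount entering each vertex
is equal to the amount leaving it.  It is \emph{nowhere-zero} if it does not use the value $0$.
Tutte's $3$-flow conjecture asserts that all $4$-edge-connected graphs have such flows.
For planar graphs, this is the dual of Gr\"otzsch's theorem on $3$-colorability of triangle-free planar graphs.
Lov\'asz et al.~\cite{ltwz} proved the conjecture for $6$-edge-connected graphs, and Kochol~\cite{kochol} reduced it to the $5$-edge-connected case.

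Contracting an edge cannot destroy a nowhere-zero flow, and this suggests a notion of a minimal obstruction.
A connected graph $F$ without a nowhere-zero $\ZZ$-flow is \emph{$\ZZ$-flow-critical} if $F/e$ has a nowhere-zero $\ZZ$-flow for each $e\in E(F)$.
Every connected graph without a nowhere-zero $\ZZ$-flow can be contracted to a $\ZZ$-flow-critical one, and contractions do not decrease edge-connectivity.
Kochol's reduction thus gives the following.
\begin{obs}\label{obs-route}
If every $\ZZ$-flow-critical graph has a vertex of degree at most four, then the $3$-flow conjecture is true.
\end{obs}

In the planar case, such a vertex can be found by counting edges.  The following bound is the dual form of
the inequality for $4$-critical graphs from which Kostochka and Yancey derived their short proof of Gr\"otzsch's theorem.
\begin{thm}[Kostochka and Yancey~\cite{ky}]\label{thm-ky}
A planar $\ZZ$-flow-critical graph with $n$ vertices has at most $\tfrac{5}{2}n-4$ edges.
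\end{thm}
Dvo\v{r}\'ak and Mohar~\cite{dm} extended this to the bound $\tfrac{5}{2}(n+g)-4$ for graphs of Euler genus $g$.
In the opposite direction, Dvo\v{r}\'ak and Norin~\cite{dn} showed that apart from $K_2$ and $K_4$, all $\ZZ$-flow-critical graphs have at least $\tfrac{5}{3}n$ edges, which is asymptotically tight.

Li et al.~\cite{li} noticed that Theorem~\ref{thm-ky} fails for non-planar graphs.  Let $K^+_{3,n-3}$ be the graph $K_{3,n-3}$ with one more edge inside the part of size three.
For $n\ge 7$, this graph is $\ZZ$-flow-critical and has $3n-8$ edges.  They proved the general upper bound $4n-10$ and conjectured that $3n-8$ is the right one for $n\ge 7$.
Jafari recently came within one edge of this.
\begin{thm}[Jafari~\cite{jafari}]\label{thm-jafari}
Every $\ZZ$-flow-critical graph with $n\ge 3$ vertices has at most $3n-6$ edges, and at most $3n-7$ edges if $n\ge 5$.
\end{thm}
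A bound of this order only guarantees a vertex of degree at most five.  However, almost all vertices of $K^+_{3,n-3}$ have degree three, and Li et al.\ proposed
that vertices of degree three are the only reason why the planar bound fails.  For a graph $F$, let us write $n_3(F)$ for the number of its vertices of degree three
and $n_{\le d}(F)$ for the number of its vertices of degree at most $d$.
\begin{conj}[Li et al.~\cite{li}]\label{conj-li}
Every $\ZZ$-flow-critical graph $F$ with $n$ vertices satisfies $|E(F)|<\tfrac{5}{2}n+n_3(F)$.
\end{conj}
By Observation~\ref{obs-route}, Conjecture~\ref{conj-li} implies the $3$-flow conjecture; see \'Arnad\'ottir et al.~\cite{adl} for a further discussion of this approach.
In its support, Li et al.~\cite{li} proved that $|E(F)|<\tfrac{5}{2}n+9n_{\le 8}(F)$.

Our main result shows that Conjecture~\ref{conj-li} is false: A $\ZZ$-flow-critical graph can be arbitrarily close to being $6$-regular.  For a graph $G$, let
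$$\irr(G)=\sum_{v\in V(G)} |\deg v-6|.$$
\begin{thm}\label{thm-main}
For every $\varepsilon>0$, there exist arbitrarily large $\ZZ$-flow-critical graphs $F$ such that $\irr(F)\le \varepsilon|V(F)|$.
Moreover, $F$ can be chosen so that identifying any two distinct vertices of $F$, adjacent or not, results in a graph with a nowhere-zero $\ZZ$-flow.
\end{thm}
The second part says that the graphs are critical also in the more restrictive sense used in~\cite{adl}.
Since $|E(F)|\ge 3|V(F)|-\irr(F)/2$ and $n_{\le 5}(F)\le\irr(F)$, it is not possible to repair Conjecture~\ref{conj-li} by changing the constants, or by also counting the vertices of degree four and five.
\begin{cor}\label{cor-false}
For all real numbers $c<3$ and $K$, there exist infinitely many $\ZZ$-flow-critical graphs $F$ such that $|E(F)|>c|V(F)|+Kn_{\le 5}(F)$.
\end{cor}

Neither the number $3$ nor the number $5$ in Corollary~\ref{cor-false} can be increased.  For the former, this is Theorem~\ref{thm-jafari}.
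For the latter, an $n$-vertex $\ZZ$-flow-critical graph $F\neq K_2$ has minimum degree at least three~\cite{li} and average degree less than six.
Hence, at least a quarter of its vertices have degree at most six, and $|E(F)|<3n\le \tfrac{5}{2}n+2n_{\le 6}(F)$.

Theorem~\ref{thm-main} does not decide the $3$-flow conjecture itself.  It shows that the vertices of small degree sought in Observation~\ref{obs-route} can form
an arbitrarily small fraction of a critical graph whose average degree is nearly six.  Our graphs are very large (their size is a tower of height $O(1/\varepsilon)$),
and we do not know whether a $\ZZ$-flow-critical graph with a bounded number of vertices of degree three can have substantially more than $\tfrac{5}{2}n$ edges.

The construction exploits the linear constraints imposed on a nowhere-zero $\ZZ$-flow by vertices of degree three.  The same constraints are responsible for the example $K^+_{3,n-3}$ of~\cite{li}
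and for the lower bound of~\cite{dn}.  We build the graph in many levels of roughly the same size, with a typical vertex having three neighbors in the level above and three in the level below.
Prescribing what enters one level leaves nearly all the flow entering the next level undetermined.  Nevertheless, a suitable prescription determines the flow entering one small piece of the next level, and this piece
can be selected at will.  Repeating this, we can force a conflict at any place in the lowest level.  Each conflict involves only a tiny part of the lower levels, but every edge is needed for one of them,
and this is all that criticality requires.  Vertices of degree three are only used to make the selection above the top level, and their number is proportional to the size of a single level.

\section{Propagation of constraints}

Let $H$ be a graph with a fixed orientation and let $\phi:E(H)\to\ZZ$.  If an edge $e$ is directed from $u$ to $v$, we say that $u$ \emph{sends} $\phi(e)$ and $v$ sends $-\phi(e)$ along $e$.
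Let $\partial\phi(v)$ be the total amount sent by a vertex $v$.  Note that $\sum_{v\in V(H)}\partial\phi(v)=0$.

A \emph{gadget} is a connected graph $H$ together with a vertex $z$, the \emph{root}, and a non-empty set $W\subseteq V(H)\setminus\{z\}$ of vertices of degree three, the \emph{inputs}.
A \emph{pattern} is a function $\beta:W\to\ZZ$.  A \emph{$\beta$-flow} is a function $\phi:E(H)\to\ZZ$ such that $\partial\phi(w)=\beta(w)$ for $w\in W$ and $\partial\phi(v)=0$ for $v\notin W\cup\{z\}$.
Nothing is prescribed at the root, which necessarily receives $\sum_{w\in W}\beta(w)$.
The pattern $\beta$ is \emph{feasible} if a nowhere-zero $\beta$-flow exists, and \emph{infeasible} otherwise.  Clearly, $\beta$ is feasible if and only if $-\beta$ is.
We say that the gadget is \emph{good} if it has the following properties.
\begin{itemize}
\item[(G1)] Every pattern that takes the value $1$ on all but at most one of the inputs is feasible.
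\item[(G2)] For every input $w$, there exists an infeasible pattern $\beta$ with $\beta(w)=0$ which becomes feasible when its value at $w$ is changed to $1$.
\item[(G3)] For every edge $e$, there exist an infeasible pattern $\beta$ and a $\beta$-flow which is zero exactly on $e$.
\end{itemize}
Property (G3) is the one that gives criticality; the other two are needed to carry it through the construction.

\begin{lem}\label{lemma-k4}
The graph $K_4$, with one vertex as the root and the other three as inputs, is a good gadget.
\end{lem}
\begin{proof}
The outdegree sequences of orientations of $K_4$ are the permutations of $(0,1,2,3)$, $(0,2,2,2)$, $(1,1,1,3)$, and $(1,1,2,2)$.
If we send one unit along each directed edge, then a vertex of outdegree $d$ sends $2d-3\equiv -d\pmod 3$ in total.  Hence, the vectors $\partial\phi$ for nowhere-zero $\phi$ are
the permutations of $(0,-1,1,0)$, $\pm(0,1,1,1)$, and $(-1,-1,1,1)$.  These are exactly the non-zero vectors in $\ZZ^4$ with sum zero, and thus
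the zero pattern is the only infeasible one.  This gives (G1) and (G2).  For (G3), note that $K_4-e$ consists of three paths with common ends, and send one unit along each of them.
\end{proof}

For a subset $T$ of a set $R$, let $\one_T\in\ZZ^R$ be its characteristic vector, and for $r\in R$, let $\one_r=\one_{\{r\}}$.
We repeatedly use the following description of the ways to split an amount among three edges.
\begin{obs}\label{obs-star}
Let $|T|=3$ and $\gamma\in\ZZ$.  The vectors with support exactly $T$ whose entries sum to $\gamma$ are $\one_T$ and $-\one_T$ if $\gamma=0$,
and the three vectors $\gamma(\one_T+\one_r)$ for $r\in T$ if $\gamma\neq 0$.  The vector $\gamma(\one_T+\one_r)$ has the value $-\gamma$ at $r$ and the value $\gamma$ at the other two elements of $T$.
\end{obs}

Let $H$ be a gadget with the set of inputs $W$.  We now describe a gadget $H^+$ with one more level.
Let $D=W\times\ZZ$ be the set of \emph{directions} and let $Q=\ZZ^D$ be the set of \emph{points}.  For $p\in Q$ and $d\in D$, the \emph{line} $L(p,d)$ consists of the three points
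that agree with $p$ in all coordinates other than $d$.  Let $R$ consist of all points, a new element $\hat p$ for each point $p$, and one further element $\infty$.
The \emph{link} of a point $p$ is the set $\{p,\hat p,\infty\}$.  Let $\TT$ be the set of all lines and links; we call them \emph{triples}.  Note that
$$|\TT|=|Q||D|/3+|Q|=|Q|(|W|+1).$$
Let $\Lambda$ be a set of $4|\TT|$ indices, called \emph{sheets}, and let us \emph{reserve} four sheets for each triple so that no sheet is reserved twice.  The graph $H^+$ is obtained as follows.
\begin{itemize}
\item Start with the elements of $R$ as vertices.
\item For each $p\in Q$ and $\ell\in\Lambda$, add a copy $H_{p,\ell}$ of $H$ and identify its root with $p$.
\item For each $T\in\TT$ and $\ell\in\Lambda$, add a vertex $s_{T,\ell}$ incident with three edges, one for each $r\in T$.
If $T$ is a link, then the edge for $r$ leads to the vertex $r$.  If $T$ is a line of direction $(w,j)$, then the edge for $r$ leads to the copy of $w$ in $H_{r,\ell}$.
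\end{itemize}
This graph is connected.  Its root is $\infty$ and its inputs are the vertices $s_{T,\ell}$.  Each input of each copy of $H$ gains three edges, and thus it has degree six in $H^+$.

A \emph{schedule} is a system $x$ of vectors $x_{T,\ell}\in\ZZ^R$ for $T\in\TT$ and $\ell\in\Lambda$, where $x_{T,\ell}$ is zero outside of $T$.
We interpret $x_{T,\ell}(r)$ as the amount that $s_{T,\ell}$ sends along the edge for $r$; in this way, each function $\phi:E(H^+)\to\ZZ$ determines a schedule.
A schedule \emph{delivers} to the copy $H_{p,\ell}$ the pattern whose value at $w\in W$ is
$$\sum_{j\in\ZZ} x_{L(p,(w,j)),\ell}(p).$$
The \emph{total} of a schedule is the vector $\sum_{T,\ell} x_{T,\ell}$, and the schedule is \emph{balanced} if its total is zero outside of $\infty$.
Since everything that is delivered to $H_{p,\ell}$ ends up in $p$, the flows in $H^+$ have the following description.
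\begin{obs}\label{obs-schedule}
Let $\gamma$ be a pattern of $H^+$, and let $\phi:E(H^+)\to\ZZ$ have schedule $x$.  Then $\phi$ is a $\gamma$-flow if and only if $x$ is balanced,
the entries of each vector $x_{T,\ell}$ sum to $\gamma(s_{T,\ell})$, and the restriction of $\phi$ to each copy $H_{p,\ell}$ is a $\beta$-flow for the pattern $\beta$ delivered to this copy.
\end{obs}

For a function $y:D\to\{1,-1\}$, let $\bar y$ be the pattern of $H$ given by $\bar y(w)=\sum_{j\in\ZZ}y(w,j)$.  Every pattern of $H$ is of this form.
For $p\in Q$ and $\ell\in\Lambda$, let $\gamma_{p,\ell,y}$ be the pattern of $H^+$ defined by
$$\gamma_{p,\ell,y}(s_{T,k})=\begin{cases}
-y(d)&\text{if $k=\ell$ and $T=L(p,d)$ for some $d\in D$,}\\
1&\text{if $k=\ell$ and $T$ is the link of $p$,}\\
0&\text{otherwise.}
\end{cases}$$
The point of the construction is that this pattern forces $\bar y$ to be delivered to $H_{p,\ell}$.

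\begin{lem}\label{lemma-force}
If the pattern $\bar y$ of $H$ is infeasible, then for all $p\in Q$ and $\ell\in\Lambda$, the pattern $\gamma_{p,\ell,y}$ of $H^+$ is infeasible.
\end{lem}
\begin{proof}
Suppose that $H^+$ has a nowhere-zero $\gamma_{p,\ell,y}$-flow, and let $x$ be its schedule.  Consider any direction $d$, and define $\pi\in\ZZ^R$ by
$$\pi(q)=q_d-p_d\quad\text{and}\quad\pi(\hat q)=-\pi(q)\quad\text{for $q\in Q$,}\qquad \pi(\infty)=0.$$
Let $\ang{\cdot,\cdot}$ be the standard dot product on $\ZZ^R$.  We have $\ang{\pi,\one_T}=0$ for every triple $T$.
Indeed, this is clear for links, $\pi$ takes each value once on a line of direction $d$, and $\pi$ is constant on any other line.

Since $x$ is balanced and $\pi(\infty)=0$, we have $\sum_{T,k}\ang{\pi,x_{T,k}}=0$.
If $\gamma_{p,\ell,y}(s_{T,k})=0$, then $x_{T,k}=\pm\one_T$ by Observation~\ref{obs-star}, and the corresponding term vanishes.
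In the remaining terms, $k=\ell$ and $p\in T$.  Moreover, $\pi$ is identically zero on each triple containing $p$ other than $L=L(p,d)$.  Therefore, $\ang{\pi,x_{L,\ell}}=0$.

By Observation~\ref{obs-star}, we have $x_{L,\ell}=-y(d)(\one_L+\one_r)$ for some $r\in L$.  It follows that $\pi(r)=0$, and thus $r=p$ and $x_{L,\ell}(p)=y(d)$.
As this holds for every $d\in D$, the pattern delivered to $H_{p,\ell}$ is $\bar y$.  By Observation~\ref{obs-schedule}, $\bar y$ is feasible, a contradiction.
\end{proof}

To show that all edges of $H^+$ matter, we need to know that there are no other obstructions.  Let $Z$ be the subspace of $\ZZ^R$ spanned by $\one_\infty$ and the vectors $\one_T$ for $T\in\TT$.
For a point $p$, let $Z_p$ be the subspace spanned by $Z$ and $\one_p$.

\begin{lem}\label{lemma-complete}
Suppose that $H$ satisfies \textup{(G1)}.  Let $p\in Q$, let $y:D\to\{1,-1\}$, and let $k$ and $\ell$ be distinct sheets.
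Let $u\in\ZZ^R$ be zero outside of a triple $T_0$, and let $r_d\in L(p,d)$ for $d\in D$ be points such that
\begin{equation}\label{eq-span}
u-\sum_{d\in D} y(d)\one_{r_d}\in Z_p.
\end{equation}
Then there exists a balanced schedule $x$ such that
\begin{itemize}
\item[\textup{(a)}] $x_{T_0,k}=u$, and for $(T,i)\neq (T_0,k)$, the vector $x_{T,i}$ has support $T$ and its entries sum to $\gamma_{p,\ell,y}(s_{T,i})$;
\item[\textup{(b)}] for each $d\in D$, the value $x_{L(p,d),\ell}(p)$ is $y(d)$ if $r_d=p$ and $-y(d)$ otherwise; and
\item[\textup{(c)}] the patterns delivered to the copies of $H$ other than $H_{p,\ell}$ are feasible.
\end{itemize}
\end{lem}
\begin{proof}
Let $a_T=-\one_T$ if $T$ is a line whose direction belongs to $W\times\{0\}$, and let $a_T=\one_T$ for all other triples.  We start with $x_{T,i}=a_T$ for all $T$ and $i$.
This schedule delivers the constant pattern $-1+1+1=1$ to every copy of $H$.  We modify it in three steps.

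First, let $x_{T_0,k}=u$, and let $x_{L(p,d),\ell}=-y(d)(\one_{L(p,d)}+\one_{r_d})$ for each $d\in D$.  By (\ref{eq-span}), the total now belongs to $Z_p$.

Second, let $T_p$ be the link of $p$.  Modulo $Z$, the vectors $\one_{T_p}+\one_r$ for $r=p,\hat p,\infty$ are equal to $\one_p$, $-\one_p$, and $0$, respectively.
Hence, we can replace $x_{T_p,\ell}$ by one of them so that the total belongs to $Z$.  Let us write the total as $c\one_\infty-\sum_{T\in\TT}c_Ta_T$, where $c\in\ZZ$ and $c_T\in\{0,1,2\}$.

Third, for each triple $T$, choose $c_T$ sheets $i\notin\{k,\ell\}$ reserved for $T$, and in each of them replace $x_{T,i}=a_T$ by $-a_T$.
Each such replacement adds $-2a_T=a_T$ to the total, and thus the resulting schedule is balanced.

Statements (a) and (b) follow from Observation~\ref{obs-star}.  In each sheet other than $\ell$, we changed at most one vector.  In the sheet $\ell$, we only changed the vectors of triples containing $p$,
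and a point $q\neq p$ belongs to at most one such triple.  Hence, the pattern delivered to any copy other than $H_{p,\ell}$ differs from $1$ on at most one input, and (c) follows from (G1).
\end{proof}

\begin{lem}\label{lemma-good}
If $H$ is a good gadget, then so is $H^+$.
\end{lem}
\begin{proof}
Let us start with (G1).  Let $\gamma$ be a pattern of $H^+$ equal to $1$ on all inputs except possibly for $s_{T_0,k}$.
For a line $T$ of direction $(w,j)$, let $r(T)$ be the unique point of $T$ whose coordinates sum to $j$.  For a link $T$, let $r(T)=\infty$.
Let $x_{T,i}=\one_T+\one_{r(T)}$ for all $T$ and $i$.  For each $p\in Q$ and $w\in W$, exactly one of the three lines $T=L(p,(w,j))$ satisfies $r(T)=p$,
and thus this schedule delivers the constant pattern $1$ to every copy of $H$.  Replace $x_{T_0,k}$ by any vector with support $T_0$ whose entries sum to $\gamma(s_{T_0,k})$.
By (G1) for $H$, all delivered patterns are feasible.

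For a link $T=\{p,\hat p,\infty\}$ and $r\in\{p,\hat p\}$, replacing $x_{T,i}=\one_T+\one_\infty$ by $\one_T+\one_r$ adds $\one_r-\one_\infty$ to the total and does not affect the delivered patterns.
By doing this at most twice for each $r\in R\setminus\{\infty\}$, using at most four distinct sheets $i\neq k$ for each link, we make the schedule balanced.  Observation~\ref{obs-schedule} then shows that $\gamma$ is feasible.

Next, we verify (G3) for an edge $e$ of a copy $H_{p,\ell}$.  By (G3) for $H$, there exist an infeasible pattern $\bar y$ and a $\bar y$-flow in $H_{p,\ell}$ which is zero exactly on $e$.
Apply Lemma~\ref{lemma-complete} with any sheet $k\neq\ell$, any triple $T_0$, $u=\one_{T_0}$, and $r_d=p$ for all $d\in D$.  The resulting schedule delivers $\bar y$ to $H_{p,\ell}$,
and thus it extends to a $\gamma_{p,\ell,y}$-flow in $H^+$ which is zero exactly on $e$.  The pattern $\gamma_{p,\ell,y}$ is infeasible by Lemma~\ref{lemma-force}.

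It remains to consider an input $s=s_{T_0,k}$ of $H^+$, and to verify (G2) for $s$ and (G3) for the edges incident with $s$.
If $T_0$ is a line, then let $L=T_0=\{p,q,q'\}$ with the points labeled arbitrarily, and let $q^\star=q'$.
If $T_0$ is the link of a point $q$, then let $L=\{p,q,q'\}$ be any line containing $q$, and let $q^\star=\hat q$.
Modulo $Z_p$, we have $\one_{q'}\equiv\one_{q^\star}\equiv-\one_q$.  Hence, every vector $u$ which is zero outside of $T_0$ satisfies
$$u\equiv (u(q)-u(q^\star))\one_q\pmod{Z_p}.$$

Let $d_0=(w,j_0)$ be the direction of $L$.  By (G2) for $H$, there exists an infeasible pattern $\beta$ with $\beta(w)=0$ such that the pattern $\beta'$ obtained by changing the value at $w$ to $1$ is feasible.
Choose $y$ so that $\bar y=\beta$ and $y(w,j)=1$ for all $j\in\ZZ$.  Choose a sheet $\ell\neq k$, and let $\gamma=\gamma_{p,\ell,y}$.  Then $\gamma(s)=0$, and $\gamma$ is infeasible by Lemma~\ref{lemma-force}.

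Consider any vector $u$ which is zero outside of $T_0$ and satisfies $u(q)\neq u(q^\star)$.  Then $u\equiv\one_{r_{d_0}}\pmod{Z_p}$ for some $r_{d_0}\in\{q,q'\}$.
With $r_d=p$ for all $d\neq d_0$, the condition (\ref{eq-span}) holds.  The schedule given by Lemma~\ref{lemma-complete} delivers to $H_{p,\ell}$ the pattern which has the value $1+1-1=1$ at $w$ and agrees with $\beta$ elsewhere,
that is, the pattern $\beta'$.  Thus, all delivered patterns are feasible.  We obtain a $\gamma'$-flow in $H^+$ whose values on the edges at $s$ are given by $u$ and which is non-zero on all other edges,
where $\gamma'$ is obtained from $\gamma$ by changing the value at $s$ to the sum of the entries of $u$.

The choice $u=\one_{T_0}+\one_q$ gives (G2) for $s$.  To obtain (G3) for the edge at $s$ corresponding to $r\in T_0$,
let $u$ take the value $0$ at $r$ and the values $1$ and $-1$ at the other two elements of $T_0$; in this case $\gamma'=\gamma$.
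\end{proof}

\section{Proofs}

By iterating the construction, we obtain good gadgets which are much larger than their sets of inputs, and in which almost all vertices have degree six.
For a gadget $H$ with the root $z$ and the set of inputs $W$, let
$$\dev(H)=\deg z+\sum_{v\in V(H)\setminus (W\cup\{z\})}|\deg v-6|.$$

\begin{lem}\label{lemma-size}
For every integer $h\ge 0$, there exists a good gadget $H$ with $\omega>h$ inputs such that $|V(H)|-1\ge h(\omega+1)$ and $\dev(H)\le 3\omega$.
\end{lem}
\begin{proof}
For $h=0$, we use Lemma~\ref{lemma-k4}.  Suppose that $H$ has the required properties for $h$.  The gadget $H^+$ is good by Lemma~\ref{lemma-good}.
It contains $N=|\Lambda||Q|$ copies of $H$ and has $\omega^+=|\Lambda||\TT|=N(\omega+1)>h+1$ inputs.  Since $|R|-1=2\cdot 3^{3\omega}\ge h+1$, we have
$$|V(H^+)|-1=N(|V(H)|-1)+\omega^++|R|-1\ge (h+1)(\omega^++1).$$
The inputs of the copies of $H$ have degree six in $H^+$, and the other non-root vertices of the copies keep their degrees.
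Each vertex $r\in R$ has degree at least $|\Lambda|\ge 6$, and thus it contributes at most $\deg r$ to $\dev(H^+)$.
The degrees of the vertices of $R$ sum to $N\deg_H z+3N$, where $z$ is the root of $H$.  Therefore, $\dev(H^+)\le N(\dev(H)+3)\le 3\omega^+$.
\end{proof}

We now need to supply the inputs with infeasible patterns.  There can be many such patterns, and so the graph which generates them is large.
We offset this by sharing it among many copies of the gadget.  The encoding is of the kind familiar from NP-hardness reductions.

\begin{lem}\label{lemma-close}
Let $H$ be a good gadget with $\omega$ inputs and $M$ infeasible patterns, and suppose that $\dev(H)\le 3\omega$.
Then there exists a connected graph $G$ and a set $C\subseteq E(G)$ such that
\begin{itemize}
\item[\textup{(a)}] $G$ has no nowhere-zero $\ZZ$-flow;
\item[\textup{(b)}] for each $e\in E(G)\setminus C$, the graph $G$ has a $\ZZ$-flow which is zero exactly on $e$; and
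\item[\textup{(c)}] $|V(G)|\ge M(|V(H)|-1)$, $|C|\le 76M\omega$, and $\irr(G)\le 143M\omega$.
\end{itemize}
\end{lem}
\begin{proof}
Let $W$ be the set of inputs of $H$ and let $\beta_1$, \ldots, $\beta_M$ be the infeasible patterns; we have $M\ge 1$ by (G2).
We consider a system of equations over $\ZZ$ in which every variable is required to be non-zero.  The variables are $\rho$; $\sigma_i$ and $\tau_i$ for $1\le i<M$; $f_w$ and $f'_w$ for $w\in W$;
and $a_{iw}$, $b_{iw}$, $c_{iw}$, $a'_{iw}$, $b'_{iw}$, and $c'_{iw}$ for $1\le i\le M$ and $w\in W$.  We let $\sigma_0$ and $\tau_0$ stand for $\rho$, and $\sigma_M$ and $\tau_M$ for $-\rho$.
For $1\le i\le M$ and $w\in W$, we impose the equations
\begin{align}
a_{iw}+b_{iw}+c_{iw}-\sigma_{i-1}-\sigma_i&=0,\label{eq-1}\\
f_w+f'_w+a_{iw}-b_{iw}-\beta_i(w)\rho&=0,\label{eq-2}\\
a'_{iw}+b'_{iw}+c'_{iw}-\tau_{i-1}-\tau_i&=0,\label{eq-3}
\end{align}
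and we define
\begin{equation}\label{eq-4}
\gamma_i(w)=f_w+f'_w+a'_{iw}-b'_{iw}.
\end{equation}
By Observation~\ref{obs-star}, if non-zero elements $a,b,c\in\ZZ$ sum to $0$, then $a-b=0$, while if they are to sum to a given non-zero element, then $a-b$ can be chosen arbitrarily.
This has two consequences.
\begin{itemize}
\item[(i)] In every solution, $\gamma_i=\pm\beta_j$ for some $i$ and $j$.  Indeed, since $\sigma_0=-\sigma_M$ and $\tau_0=-\tau_M$, there exist $i$ and $j$ such that $\tau_{i-1}+\tau_i=0$ and $\sigma_{j-1}+\sigma_j=0$.
Then $\gamma_i(w)=f_w+f'_w=\rho\beta_j(w)$ for all $w\in W$.
\item[(ii)] For all $i$ and $j$, there exists a solution such that $\gamma_i=\beta_j$ and $\gamma_k$ is the constant pattern $1$ for all $k\neq i$.
Indeed, let $\rho=1$, let $\sigma_k=1$ exactly for $k<j$, let $\tau_k=1$ exactly for $k<i$, and choose $f_w$ and $f'_w$ so that $f_w+f'_w=\beta_j(w)$.
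The equations (\ref{eq-1}) and (\ref{eq-3}) then force $a_{jw}-b_{jw}=a'_{iw}-b'_{iw}=0$, and they allow arbitrary values of $a_{kw}-b_{kw}$ for $k\neq j$ and of $a'_{kw}-b'_{kw}$ for $k\neq i$.
We choose the former to satisfy (\ref{eq-2}) and the latter to obtain $\gamma_k(w)=1$.
\end{itemize}

To form $G$, take copies $H_1$, \ldots, $H_M$ of $H$ and identify their roots to a single vertex $z$.  Add a new vertex for each of the $3M\omega$ equations (\ref{eq-1})--(\ref{eq-3}).
By a \emph{term}, we mean an appearance of a variable, with coefficient $1$ or $-1$, on the left-hand side of one of these equations or on the right-hand side of (\ref{eq-4}).
The \emph{target} of the term is the vertex of the equation in the former case, and the copy of $w$ in $H_i$ in the latter case.
For each variable, with say $t$ terms, add a cycle $v_1\ldots v_{2t}$ (a pair of parallel edges if $t=1$).  For $1\le k\le t$, join one of $v_{2k-1}$ and $v_{2k}$ to the target of the $k$-th term and the other one to $z$,
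where $v_{2k}$ is joined to the target if and only if the coefficient is $1$.  The resulting graph $G$ is connected.  Let $C$ be the set of its edges not belonging to $H_1\cup\ldots\cup H_M$.

In a nowhere-zero $\ZZ$-flow, a vertex of degree three sends the same amount along all its edges.  Hence, in the cycle of a variable, the vertices with even indices send a common non-zero amount, which we take as the value of the variable,
and the vertices with odd indices send the opposite amount.  Each target thus receives the value of the corresponding term.  Conversely, every non-zero value of the variable can be realized in this way.

Consequently, a nowhere-zero $\ZZ$-flow in $G$ would give a solution to the system together with a nowhere-zero $\gamma_i$-flow in $H_i$ for each $i$.  This is excluded by (i), and (a) follows.
For an edge $e$ of $H_i$, (G3) gives an index $j$ and a $\beta_j$-flow in $H_i$ which is zero exactly on $e$.  We combine it with the values on $C$ given by the solution from (ii),
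and with nowhere-zero flows in the other copies of $H$ given by (G1).  Flow conservation holds at all vertices other than $z$, and thus also at $z$.  This proves (b).

There are at most $19M\omega$ terms, each accounting for two vertices of degree three and four edges of $C$, one of them incident with $z$.  In particular, $|C|\le 76M\omega$.
The vertices of the equations have degree four or five, the inputs of the copies of $H$ have degree seven, and $z$ has degree at least six.  Hence,
$$\irr(G)\le M\dev(H)+19M\omega+3\cdot 38M\omega+2\cdot 3M\omega+M\omega\le 143M\omega.$$
The bound on $|V(G)|$ is clear.
\end{proof}

It remains to pass to a critical contraction.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $h>76$ be an integer, let $H$ be the gadget from Lemma~\ref{lemma-size}, and let $G$ and $C$ be obtained from $H$ by Lemma~\ref{lemma-close}.  Writing $\mu=M\omega$, we have
$$|V(G)|\ge h\mu,\qquad |C|\le 76\mu,\qquad \irr(G)\le 143\mu.$$

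Let $A\subseteq E(G)$ be a maximal set such that the graph $F=G/A$ has no nowhere-zero $\ZZ$-flow, where contracting a loop means deleting it.  Then $F$ is $\ZZ$-flow-critical.
By Lemma~\ref{lemma-close}(b), the graph $G/e$ has a nowhere-zero $\ZZ$-flow for each $e\notin C$, and thus $A\subseteq C$.
A contraction of one edge decreases the number of vertices by at most one and increases $\irr$ by at most four.  Therefore,
$$|V(F)|\ge (h-76)\mu\qquad\text{and}\qquad\irr(F)\le 143\mu+4\cdot 76\mu=447\mu.$$
Since $h$ can be arbitrarily large, this proves the first part of the theorem.

For the second part, start with $G$ and repeatedly identify two distinct vertices and delete the arising loops, as long as this can be done without creating a graph with a nowhere-zero $\ZZ$-flow.
The final graph $F'$ has the additional property from the statement, and in particular it is $\ZZ$-flow-critical.
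By Lemma~\ref{lemma-close}(b), only edges of $C$ were deleted.  Using Theorem~\ref{thm-jafari}, we obtain
$$3|V(F')|\ge |E(F')|\ge |E(G)|-|C|\ge 3|V(G)|-\irr(G)/2-|C|\ge 3|V(G)|-150\mu.$$
Hence, we performed at most $50\mu$ identifications.  Each identification increases $\irr$ by at most six, and each deletion of a loop by at most two.  It follows that
$$|V(F')|\ge (h-50)\mu\qquad\text{and}\qquad \irr(F')\le 143\mu+6\cdot 50\mu+2\cdot 76\mu=595\mu,$$
and it again suffices to take $h$ large.
\end{proof}

Finally, let us note a consequence for the tame flow-critical canvases of \'Arnad\'ottir et al.~\cite{adl}, to which we refer for the definitions.
They conjectured that the sum of the degrees different from four of the non-tip vertices of such a canvas is bounded by a function of the degree of the tip.  This function cannot be linear.
Indeed, take an $n$-vertex graph $F$ from the second part of Theorem~\ref{thm-main}, and add a tip joined by four parallel edges to each vertex of degree at most five.
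With zero boundary, all non-tip vertices have degree at least six, and thus the canvas is tame.  It is flow-critical, as witnessed by the preflow that directs two of each four parallel edges in either direction.
The tip has degree at most $4\varepsilon n$, while the other degrees sum to at least $6n$.

\end{document}
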